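# Random walk partition functions and extremal length: arbitrary planar networks and the exponent π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak proved that the random walk partition function $Z$ between opposite sides of a discrete quadrilateral is comparable to a discrete cross-ratio and decays exponentially in the extremal length $L$. He assumed bounded degrees, bounded weights and a regular embedding, and left the exponents unspecified. We prove two-sided exponential bounds for every planar network, with explicit exponents of optimal order. The upper bound is uniform over all triangulations. We also extend the comparison with the cross-ratio. On the square lattice we show that the exponent is $\pi$, up to an error of optimal order.

## 1. Setting and results

### Setting

A *disc network* is a finite loopless graph with conductances $w_e>0$, drawn without crossings in a closed disc. Multiple edges are allowed. The graph meets the circle only in its set $\partial$ of boundary vertices, and the set $V$ of the other (interior) vertices is connected. Each $x\in\partial$ has a single edge, its *stub*, which has conductance $w_x$ and ends at $x^\circ\in V$.

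A *boundary face* is a face adjacent to an arc of the circle. Write $\partial f$ for the union of the edges incident to a face $f$. For $x\in V$ and all faces $f$, set
$$\mu_x=\sum_{e\ni x}w_e,\qquad \rho_f=\sum_{e\subset\partial f}\frac1{w_e},\qquad M=\max_x\mu_x,\qquad K=\max_f\rho_f .$$
Thus $MK\ge1$. For unit conductances, $M$ and $K$ are the largest vertex and face degrees.

Let $\mathcal E(\varphi)=\sum_e w_e(\nabla_e\varphi)^2$ be the Dirichlet form, and $G$ its Green function with zero values on $\partial$. For $S\subset\partial$, let $h_S$ be the harmonic function with boundary values $\mathbf 1_S$. For $x,y\in\partial$, put
$$Z(x,y)=w_yh_x(y^\circ)=w_xw_yG(x^\circ,y^\circ),$$
and extend $Z$ additively to sets. Write $[xy]$ for the closed counterclockwise arc of $\partial$.

A *quadrilateral* is a disc network with four distinct boundary vertices $a,b,c,d$ in counterclockwise order. Put $A=[ab]$, $B=[cd]$ and
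$$Z=Z(A,B),\qquad Y=\left(\frac{Z(a,d)Z(b,c)}{Z(a,b)Z(c,d)}\right)^{1/2}.$$

Boundary vertices outside $A\cup B$, and their stubs, are called *free*. The extremal length $L$ is the effective resistance between $A$ and $B$. Let $u$ be the potential of the unit current. It is harmonic in $V$, equals $0$ on $A$ and $L$ on $B$, and is constant on each free stub. The currents $i_e=w_e|\nabla_eu|$ satisfy $\sum_e i_e^2/w_e=L$.

Throughout, $C$ denotes absolute constants.

### Previous results

Chelkak [3, Theorem 7.1] considers simply connected domains in an infinite plane graph with straight edges. He assumes bounded degrees, weights bounded above and below, angles bounded away from $\pi$, locally comparable edge lengths and local finiteness. For $L\ge\mathrm{const}$ he proves
$$Z\asymp Y,\qquad \log(1+Y^{-1})\asymp L,\qquad C_1e^{-\beta_1L}\le Z\le C_2e^{-\beta_2L},\tag{1}$$
with unspecified constants depending on these assumptions. His domains are disc networks with $M$ and $K$ bounded, and his $Z$ differs from ours by a bounded factor. He points out that random planar maps are not covered. I know of no later improvement of (1).

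Finer results are known near the scaling limit. Kozdron and Lawler [8] give asymptotics for the boundary Poisson kernel in domains of $\mathbb Z^2$ with large inradius, at points that are sufficiently separated as seen from the centre. Convergence theorems are known on isoradial graphs [4] and orthodiagonal maps [1, 6, 9]. The latter need no degree bound, but they use conductances determined by an embedding of small mesh. These results do not give uniform bounds of the form (1).

### New results

Let $\mu_e$ be the largest $\mu_x$ over the interior endpoints of $e$, and $\rho_e$ the largest $\rho_f$ over the faces incident to $e$. Define their mean squares with respect to the dissipated energy:
$$\bar M^2=\frac1L\sum_e\mu_e^2\,\frac{i_e^2}{w_e},\qquad \bar K^2=\frac1L\sum_e\rho_e^2\,\frac{i_e^2}{w_e}.$$
Clearly $\bar M\le M$ and $\bar K\le K$.

**Theorem 1.** Every quadrilateral satisfies
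$$\tfrac14\,e^{-4\bar ML}\ \le\ ZL\ \le\ 30\,e^{-L/(2\bar K)} .$$

The lower bound involves only vertices and the upper bound only faces. For simple random walk on any planar triangulation, we get $ZL\le30e^{-L/6}$ whatever the vertex degrees.

**Theorem 2.** Every quadrilateral satisfies
$$e^{-CMK}M\,\frac{Y}{1+Y}\ \le\ Z\ \le\ CMY .$$
Moreover, $h_A(o)h_B(o)\le Ce^{-L/(2K)}$ for every $o\in V$.

Theorems 1 and 2, with a duality bound proved along the way, contain all of [3, Theorem 7.1]; see the end of Section 4. Section 6 shows that the exponents in Theorem 1 have optimal order and that the mean squares cannot be replaced by lower moments. It also shows that the exponential factor in Theorem 2 is necessary.

A *lattice quadrilateral* has as interior a finite connected set $V\subset\mathbb Z^2$ whose cycles surround only points of $V$. Conductances are $1$, and every lattice edge leaving $V$ is a stub with its own boundary vertex. Let
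$$D=\sum_{e\text{ incident to a boundary face}}i_e^2$$
be the part of the energy $L$ dissipated along the boundary.

**Theorem 3.** There is an absolute $\varepsilon>0$ with the following property. In a lattice quadrilateral with $L\ge1$, let $N$ be the number of edges with $i_e>\varepsilon$. Then
$$\frac D{30}-C(1+N)\ \le\ \log\big(Ze^{\pi L}\big)\ \le\ C(1+D).$$
Also $N\le CD$ and $D\le 2L\max_ei_e+C$. In particular,
$$\log(1/Z)=\pi L+O(1+D)=\big(\pi+O(\max_e i_e)\big)L+O(1).$$
The same holds with $Y$ in place of $Z$.

No regularity of the boundary is assumed. When $N$ is bounded, the classical continuum estimate $Z\asymp e^{-\pi L}$ therefore holds if and only if $D$ is bounded. I do not know whether the term $N$ can be dropped.

The proofs use several classical ideas:

- the rectangle tilings of Brooks, Smith, Stone and Tutte, and their cylindrical version due to Benjamini and Schramm [2];
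- the length–area method of Ahlfors and Carleman [5];
- Picone's identity and Moser's logarithmic energy estimate;
- Agmon's exponential weights (see [7] for graphs).

Arguments taken from [3] are indicated where they occur.

## 2. Level lines

Regard each edge $e$ as an interval of length $1/w_e$, and extend functions on vertices linearly. Then $\mathcal E(\varphi)=\int|\nabla\varphi|^2$, which makes sense for every Lipschitz $\varphi$. Let $\mathcal E_f$ and $\operatorname{osc}_f$ denote energy and oscillation on $\partial f$. Since $\partial f$ is connected and has length $\rho_f$,
$$(\operatorname{osc}_f\varphi)^2\le\rho_f\,\mathcal E_f(\varphi),\qquad \sum_f\mathcal E_f(\varphi)\le2\mathcal E(\varphi).\tag2$$
For harmonic $H$, Green's formula reads
$$\mathcal E(H,\varphi)=\sum_{x\in\partial}\varphi(x)\,w_x\big(H(x)-H(x^\circ)\big).\tag3$$

Let $p$ be either $u$ or $g=G(o,\cdot)$, where $o\in V$. Write $i_e=w_e|\nabla_ep|$ and $I_e=p(e)$. There is a conjugate function $v$ on faces, which increases by $i_e$ when $e$ is crossed with its higher endpoint on the left.

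For $p=g$, the function $v$ takes values in $\mathbb R/\mathbb Z$. For $p=u$, it is real. It is then constant on the boundary faces between $b$ and $c$, and on those between $d$ and $a$; we call these *side faces*. The two constants differ by $1$, and we take them to be $0$ and $1$.

Let $J_e$ be the interval or arc of length $i_e$ swept by $v$ across $e$, and put $S_x=\bigcup_{e\ni x}J_e$. Going around $x\in V$ shows that $S_x$ is an interval or arc, with
$$|S_x|\le\sum_{e\text{ leading downhill from }x}i_e.\tag4$$

A level $t\in(0,\max p)$ is *regular* if it is not the value of $p$ at a vertex.

**Lemma 4.** The edges crossing a regular level can be listed as $e_1,\dots,e_n$, with $e_k$ separating faces $f_{k-1}$ and $f_k$, so that the following holds.

- For $p=u$, the faces are distinct, $f_0$ and $f_n$ are side faces on opposite sides, and the $J_{e_k}$ are consecutive intervals partitioning $[0,1]$.
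- For $p=g$, we have $f_0=f_n$, and the $J_{e_k}$ partition $\mathbb R/\mathbb Z$.

*Proof.* The currents of the crossing edges sum to $1$. Orient their dual edges in the direction in which $v$ increases. Upcrossings and downcrossings of $t$ alternate along the boundary of a face. Hence indegree equals outdegree at every face, except at boundary faces whose two boundary vertices lie on different sides of the level.

For $p=g$ there are no exceptions, so there is a directed cycle. The sum of its currents is a positive integer. It therefore contains all crossing edges.

For $p=u$ there is no directed cycle, and all exceptional faces are side faces. A maximal directed path therefore runs from $v=0$ to $v=1$. Again it contains all crossing edges. ∎

Consequently $i_e\le1$, the rectangles $I_e\times J_e$ have disjoint interiors, and the energy of $p$ on $\{s<p<t\}$ is $t-s$ for $0\le s<t\le\max p$.

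For the rest of this section take $p=u$. Then $0\le v\le1$, and for integrable $k$,
$$\sum_e\frac{i_e}{w_e}\int_{J_e}k=L\int_0^1k.\tag5$$
If $k$ is a probability density on $[0,1]$, then $j_e=\int_{J_e}k$, directed towards larger $u$, is a unit flow from $A$ to $B$. Indeed, it consists of the increments of the face function $\int_0^vk$.

Put $U_f=\operatorname{osc}_fu$ and
$$W(t)=\sum_{f:\,t\in u(\partial f)}\rho_fU_f,\qquad O_\varphi(t)=\sum_{f:\,t\in u(\partial f)}\operatorname{osc}_f\varphi .$$
By Cauchy–Schwarz, $O_\varphi^2\le W\sum(\operatorname{osc}_f\varphi)^2/(\rho_fU_f)$ at regular levels, with the sum over the same faces. Each $f$ occurs for a set of levels of measure $U_f$. So (2) gives
$$\int_0^L\frac{O_\varphi^2}{W}\,dt\le2\mathcal E(\varphi),\qquad \int_0^LW\,dt=\sum_f\rho_fU_f^2\le2\bar K^2L.\tag6$$

Finally, let $h=h_A$, and let $z_k\in e_k$ be the point where $u=t$. Integrating by parts on $\{u>t\}$ gives $\mathcal E(h,(u-t)_+)=-\sum_k i_{e_k}h(z_k)$. By (3), the same quantity is at most $-(L-t)Z$. Thus
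$$\sum_ki_{e_k}h(z_k)\ge(L-t)Z.\tag7$$
Letting $t\downarrow0$ shows that $ZL\le1$.

## 3. Proof of Theorem 1

### The lower bound

**Lemma 5.** Let $\varphi$ be a $[0,1]$-valued function on vertices that vanishes at the free boundary vertices. Let $j$ be a unit flow from $A$ to $B$. Suppose that
$$\mathcal E(\varphi)\le E,\qquad \sum_{e=xy:\ j_e\ne0}\frac{j_e^2}{w_e\varphi(x)\varphi(y)}\le R,\qquad \lambda\ge\sqrt{RE}.$$
Then $Z\ge(1+\lambda)e^{-\lambda}/(2R)$.

*Proof.* Put $s=\lambda+2$ and $\delta=1/(e^s-1)$. Let $H_1=h_A+\delta$, $H_2=h_B+\delta$ and $\theta=\frac12\log(H_2/H_1)$. Then $\theta=-s/2$ on $A$ and $\theta=s/2$ on $B$.

For positive $H$ and an edge $e=xy$,
$$(\nabla_e\varphi)^2-\nabla_eH\,\nabla_e(\varphi^2/H)=\varphi(x)^2\frac{H(y)}{H(x)}+\varphi(y)^2\frac{H(x)}{H(y)}-2\varphi(x)\varphi(y).$$
For $H=H_1,H_2$, the ratios $H(y)/H(x)$ have the form $re^{\mp\nabla_e\theta}$ with a common $r>0$. The average of the two right-hand sides is therefore
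$$\big(r\varphi(x)^2+r^{-1}\varphi(y)^2\big)\cosh\nabla_e\theta-2\varphi(x)\varphi(y)\ \ge\ \varphi(x)\varphi(y)(\nabla_e\theta)^2 .$$
By (3), $-\mathcal E(H_k,\varphi^2/H_k)\le Z/\delta$ for $k=1,2$. Summing over edges gives
$$\sum_{e=xy}w_e\varphi(x)\varphi(y)(\nabla_e\theta)^2\le E+Ze^s .$$
Since $s=\sum_e j_e\nabla_e\theta$, Cauchy–Schwarz yields $s^2\le\lambda^2+RZe^s$. Hence $RZ\ge4e^{-2}(1+\lambda)e^{-\lambda}$. ∎

Apply the lemma to the flow with density $k=2\cdot\mathbf 1_{[1/4,3/4]}$ and to
$$\varphi(x)=\max_{s\in S_x}\min\{1,\,4s,\,4(1-s)\}.$$
This function vanishes at free boundary vertices. It equals $1$ at both ends of every edge with $j_e\ne0$. Since $j_e^2\le i_e\int_{J_e}k^2$, formula (5) allows $R=2L$.

Suppose that $\varphi(x)>\varphi(y)$ on an edge $xy$. Then $x\in V$, because $S_x\subset S_{x^\circ}$ for $x\in\partial$. The sets $S_x$ and $S_y$ meet, so (4) gives
$$(\varphi(x)-\varphi(y))^2\le16|S_x|^2\le4\Big(\sum_{e\ni x}i_e\Big)^2\le4\mu_x\sum_{e\ni x}\frac{i_e^2}{w_e}.$$
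Thus $\mathcal E(\varphi)\le8\bar M^2L$. Lemma 5 with $\lambda=4\bar ML$ proves the lower bound.

### The upper bound

Let $h=h_A$ and $m(t)=\max_{\{u=t\}}h$. By (7), $(L-t)Z\le m(t)\le1$ at regular levels.

Let $\xi\ge0$ be Lipschitz on $[0,L]$ with $\xi(0)=0$. Define $\varphi=\xi(u)h$ pointwise on the edges. It vanishes on $\partial$. Since $\mathcal E(h,\xi(u)^2h)=0$ by (3),
$$\mathcal E(\varphi)=\int h^2\,\xi'(u)^2|\nabla u|^2\le\int_0^Lm^2\xi'^2\,dt .$$

From any point of a regular level, follow the faces of Lemma 4 to the boundary in both directions. This gives $2\xi(t)m(t)\le O_\varphi(t)$. With $q=(2/W)^{1/2}$, we obtain from (6)
$$\int_0^Lq^2\xi^2m^2\le\int_0^L\xi'^2m^2,\qquad \int_0^Lq^{-2}\le\bar K^2L.\tag8$$

Put $\tau=L/6$ and $\ell=L/\bar K$. Take $\xi(t)=t/\tau$ on $[0,\tau]$, $\xi(t)=\exp\int_\tau^tq$ on $[\tau,L-\tau]$, and $\xi$ constant afterwards. The middle interval cancels in (8), leaving
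$$\xi(L)^2Z^2\int_{L-\tau}^Lq^2(L-t)^2\,dt\le1/\tau .$$
By Cauchy–Schwarz, the integral is at least $\tau^4/(4\bar K^2L)$. By Hölder's inequality,
$$\log\xi(L)=\int_\tau^{L-\tau}q\ \ge\ \frac{(2L/3)^{3/2}}{(\bar K^2L)^{1/2}}\ \ge\ \frac\ell2 .$$
Therefore $ZL\le2\cdot6^{5/2}\ell^{-1}e^{-\ell/2}$, which is at most $30e^{-\ell/2}$ when $\ell\ge6$. When $\ell<6$, use $ZL\le1<30e^{-3}$. ∎

## 4. Proof of Theorem 2

Fix $o\in V$. Put $g=G(o,\cdot)$, $\omega(S)=h_S(o)$ and
$$\kappa(x,y)=\frac{Z(x,y)}{\omega(x)\omega(y)}=\frac{G(x^\circ,y^\circ)}{g(x^\circ)g(y^\circ)}\qquad(x,y\in\partial).$$
In this section $I_e,J_e,S_x$ refer to $p=g$.

**Lemma 6.** Let $x,y\in\partial$ be distinct.

1. $\kappa(x,y)\ge1/(CK)$.
2. We have $\kappa(x,\cdot)\ge\kappa(x,y)$ throughout at least one of the arcs $[xy]$, $[yx]$. If $o=z^\circ$ for some $z\in\partial\setminus[xy]$, this holds on $[xy]$.
3. If $I$ is an arc as in part 2, then $\kappa(x,y)\le CM/\omega(I)^2$.

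*Proof of 1.* Let $h=h_x$. The maximum principle gives $h\ge h(o)g/g(o)$. Evaluating at $y^\circ$ settles the case $g(o)\le4K$.

Suppose $g(o)>4K$, and let $\eta=\min(g/K,1)$, so that $\mathcal E(\eta)=1/K$. Expand the identity $\mathcal E(h,\eta^2/(h+\delta))=0$, apply Cauchy–Schwarz and let $\delta\downarrow0$. This gives
$$\int\eta^2|\nabla\log h|^2\le4/K.$$

Since $|\nabla g|\le1$, each face meeting a level in $[2K,3K]$ has its boundary in $\{K\le g\le4K\}$. Summing over these faces, Lemma 4 and (2) give
$$\int_{2K}^{3K}\operatorname{osc}_{\{g=t\}}\log h\;dt\le\sum_f\operatorname{osc}_fg\,\operatorname{osc}_f\log h\le2K\sqrt{3K\cdot4/K}<7K .$$
So on some level $t\in(2K,3K)$ the oscillation of $\log h$ is at most $7$. The maximum of $h$ on that level is at least $h(o)$. Hence $h\ge e^{-7}h(o)g/t$ on $\{g\le t\}$, by the maximum principle. This applies at $y^\circ$, because $g(y^\circ)=\omega(y)/w_y\le K$.

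*Proof of 2* (compare [3, Lemma 4.1]). Fix $0<k<\kappa(x,y)$ and let $H=G(x^\circ,\cdot)/g(x^\circ)-kg$. By the maximum principle, every component of $\{H>0\}$ contains $x^\circ$, and every component of $\{H<0\}$ contains $o$.

Since $H(y^\circ)>0$, a path in $\{H>0\}$ joins $x^\circ$ to $y^\circ$. By planarity, the connected set $\{H<0\}$ cannot contain the inner ends of stubs from both arcs. If $o=z^\circ$ with $z\notin[xy]$, it cannot contain the inner end of any stub from $[xy]$. Now let $k\uparrow\kappa(x,y)$.

*Proof of 3.* After a reflection we may assume $I=[xy]$. Put $k=\kappa(x,y)$ and $r=\omega(I)/4$. The arcs $S_z$, $z\in\partial$, are consecutive and have lengths $\omega(z)$. Normalize $v$ so that $S_x$ starts at $0$.

Let $\tau(t)=(r-\operatorname{dist}(t,r))_+$ on $\mathbb R/\mathbb Z$. On all vertices define
$$F(z)=\Big(\max_{S_z}\tau-Mg(z)\Big)_+ .$$
We claim that $\mathcal E(F)\le64Mr^2$. Put $P=\{F>0\}$ and $\beta_e=w_e\min(|\nabla_eg|,r/M)^2$. If $z\in P$, then $g(z)<r/M$ and $S_z$ meets $[0,2r]$. If also $z\in V$, then (4) gives
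$$|S_z|\le Mg(z)<r,\qquad |S_z|^2\le M\sum_{e\ni z}\beta_e .$$

Thus, for an edge $e$ at $z\in P$, the rectangle $I_e\times J_e$ meets $[0,2r/M]\times[-r,3r]$ in area at least $\beta_e$. When $z\in\partial$, this uses $w_e\le M$ and $|J_e\cap[-r,3r]|\ge\min(i_e,r)$. The rectangles have disjoint interiors, so these $\beta_e$ sum to at most $8r^2/M$.

If $F(z)>F(z')$ on an edge $e=zz'$, then $z\in P$ and
$$F(z)-F(z')\le|S_z|\mathbf 1_{z\in V}+M\min(|\nabla_eg|,r/M).$$
Hence $\mathcal E(F)\le4M^2\sum_{z\in P}\sum_{e\ni z}\beta_e\le64Mr^2$, as claimed.

For almost every $t$, let $z(t)\in\partial$ be defined by $t\in S_{z(t)}$. Consider
$$\mathcal I=\int_0^r\!\!\int_0^r\kappa\big(z(s),z(t)\big)(s-t)^2\,ds\,dt .$$
For $t\in(0,r)$ we have $\kappa(z(t),x)\ge k$. By part 2, $\kappa(z(t),z(s))\ge k$ either for almost all $s\in(0,t)$ or for almost all $s\in(t,r)$. The first alternative is immediate if $z(t)=x$. Therefore
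$$\mathcal I\ge\frac k3\int_0^r\min(t,r-t)^3\,dt=\frac{kr^4}{96}.$$

Let $l_z=|S_z\cap[0,r]|$. For almost every $s\in S_z\cap[0,r]$ we have $|F(z)-s|\le l_z$. Thus
$$\mathcal I\le3\sum_{z,z'\in\partial}Z(z,z')\big[(F(z)-F(z'))^2+l_z^2+l_{z'}^2\big]\le6\mathcal E(F)+6Mr^2 .$$
Here we used $\sum_{z'}Z(z,z')=w_z\le M$. We also used that, by (3), $\frac12\sum Z(z,z')(F(z)-F(z'))^2$ is the energy of the harmonic extension of $F|_\partial$. Comparing the two bounds on $\mathcal I$ gives $k\le CM/r^2$. ∎

The next statement extends Chelkak's factorization theorem [3, Theorem 3.5]. The use of a central vertex in the lower bound follows his proof.

**Proposition 7.** For distinct $x,y,z\in\partial$ in counterclockwise order,
$$e^{-CMK}M\ \le\ T:=\frac{Z(z,[xy])^2\,Z(x,y)}{Z(z,x)Z(z,y)}\ \le\ CM .$$

*Proof.* With $o=z^\circ$ we have $T=\omega([xy])^2\kappa(x,y)$. So Lemma 6 gives the upper bound.

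For the lower bound, consider the three arcs $[xy)$, $[yz)$, $[zx)$. Colour each vertex $1$, $2$ or $3$ according to an arc of largest harmonic measure from it. Add the arcs of the circle between consecutive boundary vertices as edges. Exactly one added edge has colours $\{1,2\}$. So some face has an odd number of such edges on its boundary walk, and this face carries all three colours.

Let $o$ be an interior vertex of that face. A step along an edge $e$ to an interior vertex multiplies a nonnegative harmonic function by at least $w_e/M\ge e^{-M/w_e}$. Walking along the face to $o$ shows that each of the three arcs has $\omega\ge e^{-MK}/3$.

For this $o$, Lemma 6 gives
$$\kappa(z,x),\ \kappa(z,y)\le CMe^{2MK},\qquad \kappa(x,y)\ge\frac1{CK},\qquad Z(z,[xy])\ge\frac{\omega(z)e^{-MK}}{CK}.$$
Hence $T\ge C^{-1}M(MK)^{-3}e^{-6MK}$. This suffices, since $MK\ge1$. ∎

We pass from three points to four as in [3, Section 4]. Let $t_-\le t_+$ be the two bounds in Proposition 7, and put
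$$X=\left(\frac{Z(a,c)Z(b,d)}{Z(a,b)Z(c,d)}\right)^{1/2}.$$
Lemma 6(2) with $o=a^\circ$ gives $Z(x,c)/Z(x,d)\ge Z(a,c)/Z(a,d)$ for $x\in A$. In particular $X\le Y$.

Apply Proposition 7 to each term of $Z=\sum_{x\in A}Z(x,B)$, and then again to $Z(A,c)$ and $Z(A,d)$. With Cauchy–Schwarz for the upper bound and the monotonicity just noted for the lower bound, we get
$$Z\le\left(\frac{t_+Z(A,c)Z(A,d)}{Z(c,d)}\right)^{1/2}\le t_+\sqrt{XY}\le t_+Y,$$
$$Z\ge\left(\frac{t_-Z(a,c)}{Z(c,d)Z(a,d)}\right)^{1/2}Z(A,d)\ge t_-X .$$
Applied to $Z(a,[bd])\le Z(a,[bc])+Z(a,[cd])$, the proposition gives
$$X^{-1}\le(t_+/t_-)^{1/2}(1+Y^{-1}).$$
This proves the comparison of $Z$ and $Y$.

By Lemma 6(1), $h_A(o)h_B(o)\le\min(1,CKZ)$. Theorem 1 now gives the last assertion of Theorem 2. ∎

### Recovering Chelkak's theorem

Let $L',Z',Y'$ belong to the arcs $[bc]$ and $[da]$, so that $Y'=1/Y$. Their potential $u'$ has energy $L'$, and $O_{u'}(t)\ge L'$ by Lemma 4. Hence (6) and Cauchy–Schwarz give
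$$LL'\le4\bar K^2.$$
With constants depending only on upper bounds for $M$ and $K$, Theorems 1 and 2 now yield
$$L\gtrsim1\Rightarrow L'\lesssim1\Rightarrow Z'\gtrsim1\Rightarrow Y'\gtrsim1\Rightarrow Y\lesssim1\Rightarrow Z\lesssim1\Rightarrow L\gtrsim1 .$$
This is the equivalence in [3, Theorem 7.1(i)]. Under these conditions Theorem 2 gives $Z\asymp Y$, and Theorem 1 gives the rest of (1).

## 5. Proof of Theorem 3

Now $p=u$ and $w_e=1$. Since $Z\asymp Y$ for $L\ge1$, it suffices to treat $Z$. For $0<\varepsilon\le\frac12$, let $N_\varepsilon$ count the edges with $i_e>\varepsilon$. The constants below do not depend on $\varepsilon$ until it is fixed.

### Preliminaries

Interior faces are unit squares. A boundary face is bounded by a path of two, three or four sides of a unit square, beginning and ending with a stub. Call it *pure* if both stubs are free. Call an edge *inner* if both its faces are interior.

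A boundary face that is not pure has a stub $e_0$ at a vertex of $A\cup B$. On this face $u\le4$ or $u\ge L-4$. A nonnegative harmonic function grows by a factor of at most $4$ in a step from an interior vertex. Applying this to $u$ or $L-u$ shows that all currents on the face are at most $64\,i_{e_0}$. The stub currents at $A\cup B$ sum to $2$, so
$$\sum_{e\text{ on a non-pure boundary face}}i_e^2\le C.\tag9$$

For an edge on a pure face, $J_e$ has $0$ or $1$ as an endpoint. By Lemma 4, at most two such edges cross each regular level. Their currents $i_e=|I_e|$ therefore sum to at most $2L$. With (9), this proves $D\le2L\max_ei_e+C$.

Place numbers $a_1,\dots,a_4$ in cyclic order at the corners of a square. Let $m$ be their mean, $m_k=(a_k+a_{k+1})/2$ and $\chi=a_1-a_2+a_3-a_4$. Expansion gives
$$2\sum_k(m_k-m)^2+\tfrac12\chi^2=\tfrac12\sum_k(a_{k+1}-a_k)^2.\tag{10}$$
Also $a_1=m+(m_1-m)+(m_4-m)+\chi/4$. So if $a_1=0$, Cauchy–Schwarz gives
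$$\tfrac12m^2\le2(m_1-m)^2+2(m_4-m)^2+\tfrac12\chi^2.\tag{11}$$

For an interior face $f$, let $P_f$ be $|\chi|$ for the values of $u$ at its corners. This is also the absolute second difference of $v$ at $f$, in either coordinate direction. Let $\eta_e$ be the value of $v(1-v)$ on the face above $e$ if $e$ is horizontal, and on the face to its left if $e$ is vertical. Writing $f,f'$ for the faces of $e$, put
$$\Sigma=\sum_ei_e^4+\sum_{e\text{ inner}}\eta_e(P_f^2+P_{f'}^2).$$

**Lemma 8.** $\Sigma\le C\min\{D,\ \varepsilon D+N_\varepsilon+1\}$.

*Proof.* The non-inner edges contribute at most $\min\{D,\varepsilon D+N_\varepsilon\}$. By symmetry it remains to consider horizontal inner edges.

For a horizontal edge $e$, let $\alpha_e$ be the increment of $u$ from left to right. An inner edge $e$ has four neighbouring translates $e'$, all edges of the network. Let $\Delta$ be the corresponding Laplacian. Both $\alpha$ and the value of $v$ on the upper face are harmonic at inner edges. Hence, at such an edge,
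$$\Delta(\alpha^2)(e)=\sum_{e'}(\alpha_{e'}-\alpha_e)^2\ge P_f^2+P_{f'}^2,\qquad -\Delta\eta(e)\ge i_e^2 .$$

Sum the identity $\eta\,\Delta(\alpha^2)-\alpha^2\Delta\eta=\sum_{e'}(\eta_e\alpha_{e'}^2-\alpha_e^2\eta_{e'})$ over inner $e$. The terms with $e'$ inner cancel. So
$$\sum_{e\text{ inner, horizontal}}\big[i_e^4+\eta_e(P_f^2+P_{f'}^2)\big]\le\sum_{\substack{e\text{ inner},\ e'\sim e\\ e'\text{ not inner}}}\eta_e\,i_{e'}^2\le CD .$$
If $e'$ lies on a pure face, that face is at most two dual steps from the upper face of $e$. Then $\eta_e\le2\varepsilon$, unless one of those steps crosses a current larger than $\varepsilon$. There are at most $CN_\varepsilon$ such exceptional pairs. Together with (9), this gives the other bound. ∎

In particular $N_\varepsilon\le\varepsilon^{-4}\Sigma\le C\varepsilon^{-4}D$.

### The lower bound

Put $\psi=\sin\pi v$ on faces, and let $\psi_e$ be its mean over the two faces of $e$. For $x\in V$, let $\varphi_0(x)$ be the mean of $\psi$ over the four faces at $x$. Put $\varphi_0(x)=\varphi_0(x^\circ)$ on $A\cup B$, and $\varphi_0=0$ at free boundary vertices.

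Define $\varphi$ by raising $\varphi_0$ to $1$ at the interior endpoints of all edges with $i_e>\frac12$, keeping the same rules on $\partial$. We apply Lemma 5 to $\varphi$ and the flow with density $2\sin^2\pi s$.

*The energy.* Apply (10) around each vertex, and then use Cauchy–Schwarz and (5):
$$\sum_{x\in V}\sum_{e\ni x}2(\psi_e-\varphi_0(x))^2\le\sum_e(\psi(f)-\psi(f'))^2\le\sum_ei_e\int_{J_e}\pi^2\cos^2\pi s\,ds=\frac{\pi^2L}2 .$$
On the left, an edge with both ends in $V$ contributes at least $(\nabla_e\varphi_0)^2$. A free stub contributes $2\varphi_0(x^\circ)^2$, which is twice its energy. Hence
$$\mathcal E(\varphi_0)\le\frac{\pi^2L}2-\sum_{x\text{ free}}\varphi_0(x^\circ)^2 .$$

Every non-stub edge $e$ of a pure face shares an endpoint $x^\circ$ with a stub of that face. Each stub serves at most two edges in this way. If $i_e\le\frac12$, then $\varphi_0(x^\circ)\ge\frac14\sin\pi i_e\ge i_e/2$. Passing from $\varphi_0$ to $\varphi$ changes the energy by at most $CN_\varepsilon$. Using (9), we obtain
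$$\mathcal E(\varphi)\le E:=\frac{\pi^2L}2-\frac D8+C(1+N_\varepsilon).$$

*The resistance.* For $e=xy$ with $i_e>0$, let $\sigma_e$ be the mean of $\sin^2\pi s$ on $J_e$. Thus $j_e=2i_e\sigma_e$.

If $i_e\le\frac12$, then $\sigma_e\le2\max(\psi(f),\psi(f'))^2\le32\varphi(x)\varphi(y)$. If $i_e>\frac12$, then $\varphi(x)\varphi(y)=1$. In both cases,
$$\frac{j_e^2}{\varphi(x)\varphi(y)}\le4i_e^2\sigma_e+128\,i_e^2\big(\sigma_e-\varphi_0(x)\varphi_0(y)\big)_+ .\tag{12}$$
By (5), the first terms sum to $2L$. On pure faces $\sigma_e\le\pi^2i_e^2$. So by (9), the second terms contribute at most $C(\Sigma+1)$ over the non-inner edges.

Let $e$ be inner, and let $\iota_e$ be the largest current on an edge at $x$ or $y$. Put $\bar\varphi=(\varphi_0(x)+\varphi_0(y))/2$. By Taylor's formula,
$$\sigma_e=\psi_e^2+O(\iota_e^2),\qquad \varphi_0(x)\varphi_0(y)=\bar\varphi^2+O(\iota_e^2).$$
The quantity $8(\bar\varphi-\psi_e)$ is the sum of the second differences of $\psi$ at $f$ and $f'$, in the direction of $e$. Hence
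$$|\bar\varphi-\psi_e|\le C(P_f+P_{f'}+\iota_e^2).$$
Moreover $\bar\varphi+\psi_e\le C(\eta_e+\iota_e)$ and $P_f,P_{f'}\le2\iota_e$. The second term of (12) is therefore at most
$$Ci_e^2\big[\iota_e^2+\eta_e(P_f+P_{f'})\big]\le C\big[\iota_e^4+\eta_e(P_f^2+P_{f'}^2)\big].$$
Since $\sum\iota_e^4\le C\sum i_e^4$, we may take $R=2L+C(\Sigma+1)$.

*Conclusion.* Take $\lambda=\pi R/4+E/\pi\ge\sqrt{RE}$. Lemma 5 gives $Z\ge\frac\pi8e^{-\lambda}$. Lemma 8 gives
$$\lambda\le\pi L-\Big(\frac1{8\pi}-C\varepsilon\Big)D+C(1+N_\varepsilon).$$
Fix $\varepsilon$ so small that $\frac1{8\pi}-C\varepsilon\ge\frac1{30}$. This proves the lower bound, and also $N\le CD$.

### The upper bound

Since $Z\le1/L\le1$, we may assume $L\ge12$. We first prove a Hardy inequality whose constant is close to $\pi^2$.

Let $\varphi$ be any function on vertices that vanishes on $\partial$, and let $\varphi_e$ be its mean over the ends of $e$. For each face, give the corners of its unit square the values of $\varphi$ along that face, and give any remaining corner the value $0$. Let $\varphi^*(f)$ be the mean of these four values. Let $\varphi_e^*$ be the mean of $\varphi^*$ over the two faces of $e$.

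Sum (10) over all faces. The right-hand sides add up to $\mathcal E(\varphi)$. On a pure face, a corner occupied by a boundary vertex has value $0$, and neither side at that corner is an edge of the face carrying current. Applying (11) there gives
$$\mathcal E(\varphi)\ge\sum_{e:\,i_e>0}\Big[(\varphi^*(f)-\varphi^*(f'))^2+4(\varphi_e-\varphi_e^*)^2\Big]+\frac12\sum_{f\text{ pure}}\varphi^*(f)^2.\tag{13}$$

Take a regular level $t\in(4,L-4)$. Use the notation of Lemma 4, and write $i_k=i_{e_k}$. The faces $f_0$ and $f_n$ are pure. Define
$$Q(t)=\sum_k\frac{(\varphi^*(f_k)-\varphi^*(f_{k-1}))^2}{i_k}+\frac{\varphi^*(f_0)^2}{2U_{f_0}}+\frac{\varphi^*(f_n)^2}{2U_{f_n}},$$
$$Q'(t)=\sum_k\frac{4(\varphi_{e_k}-\varphi^*_{e_k})^2}{i_k},\qquad \delta(t)=U_{f_0}+U_{f_n}+\sum_ki_k^3\le9 .$$
By (13) and Lemma 8,
$$\int_4^{L-4}(Q+Q')\le\mathcal E(\varphi),\qquad \int_4^{L-4}\delta\le\sum_{f\text{ pure}}U_f^2+\sum_ei_e^4\le CD.\tag{14}$$

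Let $\Phi$ be the piecewise linear function on $[-2U_{f_0},1+2U_{f_n}]$ that vanishes at both ends and satisfies $\Phi(v(f_k))=\varphi^*(f_k)$. Then $\int\Phi'^2=Q$, so $\max\Phi^2\le CQ$. Jensen's and Wirtinger's inequalities give
$$\sum_ki_k(\varphi^*_{e_k})^2\le\int\Phi^2\le\pi^{-2}(1+2\delta)^2Q .$$
Combine these facts with the elementary inequalities
$$\varphi_e^2\le(1+10i_e^2)(\varphi_e^*)^2+\Big(1+\frac1{10i_e^2}\Big)(\varphi_e-\varphi_e^*)^2,\qquad \frac{(1+10i_e^2)^2}{10}\le\frac4{\pi^2}(1+Ci_e^3).$$
For an absolute constant $C_0$, we obtain
$$\Gamma(t):=\sum_ki_k(1+10i_k^2)\,\varphi_{e_k}^2\le\pi^{-2}(1+C_0\delta)(Q+Q').$$
Put $q=\pi(1+C_0\delta)^{-1/2}$. This function does not depend on $\varphi$, and $1/C\le q\le\pi$. By (14),
$$\int_4^{L-4}q^2\,\Gamma\le\mathcal E(\varphi),\qquad \int_4^{L-4}(\pi-q)\le CD.\tag{15}$$

Now take $\varphi=\xi(u)h$ on vertices, where $h=h_A$ and
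$$\xi(t)=\min(t,1)\,\exp\int_{[0,t]\cap[5,L-7]}q .$$
Since $\mathcal E(h,\xi(u)^2h)=0$,
$$\mathcal E(\varphi)=\sum_{e=xy}h(x)h(y)\big(\nabla_e\xi(u)\big)^2 .$$
The edges having an endpoint with $u<1$ contribute at most $\sum_ei_e|I_e\cap[0,1]|=1$.

For any other edge, put $\vartheta=\int_{I_e\cap[5,L-7]}q$, so that $\vartheta\le\pi i_e\le\pi$. On $[0,\pi]$ we have $2(\cosh\vartheta-1)\le\vartheta^2(1+\vartheta^2)$. The contribution of this edge is therefore
$$2\varphi(x)\varphi(y)(\cosh\vartheta-1)\le\varphi_e^2(1+10i_e^2)\,i_e\int_{I_e\cap[5,L-7]}q^2 .$$
Thus $\mathcal E(\varphi)\le1+\int_5^{L-7}q^2\Gamma$. Comparing with (15) gives $\int_{L-6}^{L-5}q^2\Gamma\le1$.

For a regular level $t\in(L-6,L-5)$, we have $\xi(u)=\xi(L)$ at both ends of each crossing edge. Since $h\ge0$, this gives $\varphi_{e_k}\ge\xi(L)h(z_k)/2$. By Jensen's inequality and (7), $\Gamma(t)\ge\xi(L)^2Z^2$. Using (15) once more,
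$$Z\le C/\xi(L)\le C\exp(-\pi L+CD).\qquad∎$$

## 6. Sharpness of Theorems 1 and 2

**The exponents have optimal order.** Take a long lattice rectangle with two rows, with $A$ and $B$ its short ends. By Theorem 1, $\log(1/(ZL))\asymp L$.

Replace each edge by $k$ parallel unit edges, and each stub by $k$ stubs. This preserves $ZL$, divides $L$ by $k$, and gives $M=4k$ and $K\le4$. So $\log(1/(ZL))\asymp ML$.

Alternatively, subdivide each edge into $k$ unit edges. This preserves $ZL$, multiplies $L$ by $k$, and gives $M=4$ and $K=4k$. So $\log(1/(ZL))\asymp L/K$.

**Lower moments do not suffice.** Give a lattice rectangle conductances $s_j$ that depend periodically on the column $j$, or else on the row $j$. In both cases, separation of variables leads to the recurrence
$$s_j(y_{j+1}-y_j)-s_{j-1}(y_j-y_{j-1})=\pm\nu s_jy_j .$$
Its transfer matrix over a period has determinant $1$ and trace $2\pm\nu(\sum s_j)(\sum s_j^{-1})+O(\nu^2)$, with sums over one period. Letting first the length and then the width tend to infinity gives, in both cases,
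$$L^{-1}\log(1/Z)\longrightarrow\pi\Big(\sum s_j\Big/\sum s_j^{-1}\Big)^{1/2}.$$

Fix $1<\gamma<2$. Let $\sigma_j=\max(1,2^{k-|j|})$ on a centred period of length about $2^{(\gamma-1)k}$.

- With column conductances $s_j=\sigma_j$, the $\gamma$-th moment of $\mu_e$ with respect to the normalized energy stays bounded as $k\to\infty$. The limit above tends to infinity.
- With row conductances $s_j=1/\sigma_j$, the $\gamma$-th moment of $\rho_e$ stays bounded. The limit tends to zero.

So neither mean square in Theorem 1 can be replaced by a lower moment.

**The exponential factor in Theorem 2 is necessary.** Take a cycle with $4n$ vertices, one stub at each vertex, and unit conductances. Let $a,b,c,d$ be equally spaced. Then $MK=12n$, and $Y=1$ by symmetry. The walk survives each step with probability $2/3$, so $Z\le(n+1)^2(2/3)^n$.
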